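\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\Pf}{P_{\phi}}
\newcommand{\Pt}{P_{\theta}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\title{\bf A product formula for superintegrable\\ Zoll metrics of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valent constructed superintegrable (SI) metrics of revolution with one linear integral and two extra integrals of any degree $\geq 2$ in the momenta. In odd degree, for suitable parameters, they are Zoll metrics on $\Sph$, while in even degree they never extend to $\Sph$. We give a short and self-contained proof of these theorems. The complex extra integral is $e^{-i\phi}$ times a product of factors linear in the momenta. Along a geodesic each factor rotates in the complex plane, and the angular velocities add up to that of $\phi$. The conservation law, the Poisson algebra, the regularity at the poles and the closing of the geodesics all follow from this product, with no differential system to solve and no generating functions.
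\end{abstract}

\noindent MSC (2010): {\tt 53C22}, {\tt 37J35}, {\tt 70H06}.

\section{Introduction}
Koenigs \cite{Ko} described surfaces of revolution whose geodesic flow has extra integrals quadratic in the momenta. With $s=\sin\theta$ and $c=\cos\theta$, one of his models takes the form \cite[Section 5]{Va}
\begin{equation}
H=\Pi^2+\frac{\Pf^2}{s^2},\qquad \Pi=\frac{\Pt}{1+c/h},\qquad h=\sqrt{1-m\,s^2},
\end{equation}
and it has the integral
\begin{equation}
S_1=\cos\phi\,\Big(H-\frac{1+ch}{s^2}\,\Pf^2\Big)-\sin\phi\,\frac{c+h}{s}\,\Pi\,\Pf .
\end{equation}
This integral is the real part of
\begin{equation}\label{koenigs}
e^{-i\phi}\Big(\Pi-i\,\frac cs\,\Pf\Big)\Big(\Pi-i\,\frac hs\,\Pf\Big).
\end{equation}

Matveev and Shevchishin \cite{ms} reduced the case of cubic integrals to a non-linear ODE. Valent, Duval and Shevchishin \cite{vds} solved it, and Valent \cite{Va2} showed that the resulting metrics on $\Sph$ are Zoll. The quartic case was studied by Novichkov \cite{No}. Recently Dullin, Matveev, Palshin and Scapucci \cite{dmps} classified the Zoll metrics of revolution with a cubic integral by algebraic elimination.

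Arbitrary degree was reached by Valent in \cite{Va}, and we know of no other proof of his two theorems. He writes a differential system for the coefficients of the integrals, gives its solution as binomial sums of symmetric functions, and verifies it by means of generating functions. The Poisson algebra requires a further computation with double sums, and the two parities of the degree are handled separately.

We shall instead {\em define} the integral as a product like (\ref{koenigs}), with any number of factors, and differentiate one factor at a time. This takes a few lines and does not depend on the parity.

Several ingredients come from earlier work. The product itself appears in \cite[Section 4.2]{Va}, where it is deduced on an invariant torus from the finished solution, in order to describe the geodesics. What we add is the equation (\ref{rot}) obeyed by each factor, which makes that solution unnecessary. Multiplying complex functions whose phases compensate is the principle of the factorization method \cite{bhkn,dhkn}, and our factors are complex relative Killing vectors in the terminology of \cite{gs}. The deduction of $\{S_+,S_-\}$ from $S_+S_-$ is used for cubic integrals in \cite[Section 2.1]{dmps}. The parity argument which gives the length of the geodesics is classical \cite[Chapter 4]{Be}. No result of these papers is assumed below.

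Section 2 contains the statements. Theorem 1 is proved in Section 3, except for the Zoll property, which is the subject of Section 4. Theorem 2 is proved in Section 5, and Section 6 collects some final remarks.

\section{The results}
Fix an integer $\nu\geq 1$, real numbers $m_1,\ldots,m_\nu<1$ and signs $e_1,\ldots,e_\nu=\pm1$. We set $\mu_k=1-m_k>0$ and consider
\begin{equation}\label{metric}
g=A^2\,d\theta^2+s^2\,d\phi^2,\qquad A(\theta)=1+c\sum_{k=1}^{\nu}\frac{e_k}{\sqrt{1-m_k\,s^2}},
\end{equation}
for $\theta\in(0,\pi)$ and $\phi\in\mathbb{R}/2\pi\mathbb{Z}$. The hamiltonian is
\begin{equation}
H=\Pi^2+\frac{\Pf^2}{s^2},\qquad \Pi=\frac{\Pt}{A}.
\end{equation}
Local statements refer to the region $A\neq0$. As in \cite{Va}, the bracket is normalized by $\{\Pt,\theta\}=\{\Pf,\phi\}=1$, so that $\dot f=\{H,f\}$. The extra integrals have the form
\begin{equation}\label{extra}
S_1=\cos\phi\,\cS+\sin\phi\,\cT,\qquad S_2=\{\Pf,S_1\}=\cos\phi\,\cT-\sin\phi\,\cS,
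\end{equation}
and we write $S_\pm=S_1\pm iS_2$.

The system $(H,\Pf,S_1,S_2)$ is SI if $S_1$ and $S_2$ are conserved and $H,\Pf,S_1$ are independent on a dense open set. It is {\em globally defined on} $\Sph$ if $g$ extends across the poles $\theta=0,\pi$ as a smooth riemannian metric and the four observables extend smoothly to $T^*\Sph$. The metric is {\em Zoll} if all its geodesics are simple closed curves of the same length.

\begin{theorem}[Valent]
Let $\nu=2n$ with $n\geq1$.

{\rm(a)} There are functions $\lambda_j(\theta)$, with $\lambda_{-1}=1$, such that
\begin{equation}\label{odd}
\cS=\Pi\sum_{k=0}^n\lambda_{2k-1}\,H^{n-k}\,\Pf^{2k},\qquad
\cT=\sum_{k=0}^n\lambda_{2k}\,H^{n-k}\,\Pf^{2k+1}
\end{equation}
give a SI system, with extra integrals of degree $2n+1$.

{\rm(b)} Suppose that $\sum_k e_k=0$, and label the parameters so that $e_{2k-1}=-e_{2k}$. If $n=1$, or if
\begin{equation}\label{cond}
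\mathcal{A}_0^{(n)}\equiv\sum_{k=1}^n\left|1-\sqrt{\frac{\mu_{2k-1}}{\mu_{2k}}}\right|<1,
\end{equation}
then the system is globally defined on $\Sph$ and $g$ is Zoll.

{\rm(c)} The observables $H,\Pf,S_+,S_-$ generate a Poisson algebra, in which $\{\Pf,S_\pm\}=\mp iS_\pm$ and
\begin{equation}\label{alg}
S_+S_-=\sum_{l=0}^{\nu+1}\sigma_l\,H^{\nu+1-l}\,\Pf^{2l},\qquad
\{S_+,S_-\}=2i\sum_{l=0}^{\nu}(l+1)\,\sigma_{l+1}\,H^{\nu-l}\,\Pf^{2l+1}.
\end{equation}
The constants $\sigma_l$ are given by $\sum_l\sigma_l\,\xi^l=(1-\xi)\prod_{k=1}^{\nu}(1-m_k\,\xi)$.
\end{theorem}

\begin{theorem}[Valent]
Let $\nu=2n-1$ with $n\geq1$. There are functions $\lambda_j(\theta)$, with $\lambda_{-1}=1$, such that
\begin{equation}\label{even}
\cS=\sum_{k=0}^n\lambda_{2k-1}\,H^{n-k}\,\Pf^{2k},\qquad
\cT=\Pi\sum_{k=0}^{n-1}\lambda_{2k}\,H^{n-k-1}\,\Pf^{2k+1}
\end{equation}
give a SI system, with extra integrals of degree $2n$, for which (\ref{alg}) holds. It is never globally defined on $\Sph$.
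\end{theorem}

\noindent{\bf Remark:} The labelling $e_{2k-1}=-e_{2k}$ is tacit in \cite{Va}, where it enters the proof of Lemma 1. It cannot be dropped. For the signs $(1,1,-1,-1)$ and $\mu=(24,24,\frac9{16},\frac9{16})$ one has $\mathcal{A}_0^{(2)}=0$, but $A(0)=1$ and $A(\pi/4)=-1/5$, so that $g$ degenerates.

\section{Integrals of odd degree in the momenta}
Propositions \ref{Pint} and \ref{Palg} below hold for every $\nu$, and they will serve again in Section 5.

\subsection{The solution}
Let us put
\begin{equation}
h_k=e_k\sqrt{1-m_k\,s^2},\qquad a_k=\frac c{h_k}\qquad(1\leq k\leq\nu),
\end{equation}
and treat the constant term of $A$ on the same footing by setting $m_0=1$, $h_0=c$, $a_0=1$. Then $A=\sum_{k=0}^\nu a_k$, and for $0\leq k\leq\nu$ we have
\begin{equation}\label{hk}
\Big(\frac{h_k}s\Big)^2=\frac1{s^2}-m_k,\qquad a_k\,h_k=c,\qquad
\frac{d}{d\theta}\Big(\frac{h_k}s\Big)=-\frac{a_k}{s^2}.
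\end{equation}
For $k\geq1$ the last relation comes from differentiating the first one. For $k=0$ it is the derivative of $\cot\theta$.

\begin{definition}
The factors $Z_k$ and the real observables $\cS,\cT$ are
\begin{equation}\label{def}
Z_k=\Pi-i\,\frac{h_k}{s}\,\Pf,\qquad \cS+i\,\cT=\prod_{k=0}^{\nu}Z_k .
\end{equation}
By (\ref{extra}) this means that $S_+=e^{-i\phi}\,Z_0Z_1\cdots Z_\nu$ and $S_-=\overline{S_+}$.
\end{definition}

\begin{proposition}\label{Pint}
Along the flow of $H$ one has
\begin{equation}\label{rot}
\dot Z_k=i\,\frac{a_k}{A}\,\dot\phi\,Z_k\qquad(0\leq k\leq\nu),
\end{equation}
and the system $(H,\Pf,S_1,S_2)$ is SI.
\end{proposition}

\begin{proof}
Since $\Pi$ is the momentum conjugate to $\int A\,d\theta$, Hamilton's equations read
\begin{equation}\label{flow}
\dot\theta=\frac{2\Pi}{A},\qquad \dot\phi=\frac{2\Pf}{s^2},\qquad
\dot\Pi=\frac{2c\,\Pf^2}{A\,s^3},\qquad \dot P_\phi=0 .
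\end{equation}
Together with (\ref{hk}) they give
\[
\dot Z_k=\frac{2c\,\Pf^2}{A\,s^3}+i\,\frac{a_k}{s^2}\,\frac{2\Pi}{A}\,\Pf
=i\,\frac{a_k}{A}\,\frac{2\Pf}{s^2}\Big(\Pi-i\,\frac{h_k}{s}\,\Pf\Big),
\]
which is (\ref{rot}). As $\sum_k a_k=A$, the Leibniz rule yields
\[
\dot S_+=i\,\dot\phi\,\Big(-1+\sum_{k=0}^\nu\frac{a_k}{A}\Big)S_+=0 .
\]

The differentials of $H$ and $\Pf$ are independent where $\Pi\neq0$, and both annihilate $\partial_\phi$. Since $\partial_\phi S_1=S_2$, the three integrals $H,\Pf,S_1$ are independent where $\Pi\,S_2\neq0$. This set is dense, because $S_2$ is a polynomial in $(\Pi,\Pf)$ in which $\Pi^{\nu+1}$ has the coefficient $-\sin\phi$.
\end{proof}

It remains to check the shape of $\cS$ and $\cT$. If $E_j$ denotes the $j$-th elementary symmetric function of $h_0,\ldots,h_\nu$, then
\begin{equation}\label{expand}
\cS+i\,\cT=\sum_{j=0}^{\nu+1}(-i)^j\,E_j\,\Pi^{\nu+1-j}\Big(\frac{\Pf}{s}\Big)^j .
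\end{equation}
The even values of $j$ give $\cS$ and the odd ones give $\cT$. For $\nu=2n$, the substitution $\Pi^2=H-\Pf^2/s^2$ produces (\ref{odd}), with
\begin{equation}\label{lambda}
\lambda_{2k-1}=\frac{(-1)^k}{s^{2k}}\sum_{l=0}^k\binom{n-l}{k-l}E_{2l},\qquad
\lambda_{2k}=\frac{(-1)^{k+1}}{s^{2k+1}}\sum_{l=0}^k\binom{n-l}{k-l}E_{2l+1}.
\end{equation}
This proves part (a). These are the coefficients of \cite[Definition 2]{Va}, where $E_j$ appears as $(H)_j+c\,(H)_{j-1}$, so our integrals are the same as Valent's. We shall not need (\ref{lambda}) for anything else.

\subsection{Global structure}
Here $\nu=2n$ and $e_{2k-1}=-e_{2k}$. The other hypotheses of part (b) serve only to make $A$ positive.

\begin{lemma}\label{pos}
If $n=1$, or if (\ref{cond}) holds, then $A>0$ on $[0,\pi]$.
\end{lemma}

\begin{proof}
Let $\mu\leq\mu'$ be the numbers $\mu_{2k-1},\mu_{2k}$ in increasing order, and let $r_k=\sqrt{\mu/\mu'}\in(0,1]$. The terms $a_{2k-1}$ and $a_{2k}$ have opposite signs, and their absolute values are
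\[
b=\frac{|c|}{\sqrt{c^2+\mu\,s^2}},\qquad b'=\frac{|c|}{\sqrt{c^2+\mu'\,s^2}}
\]
in some order. From $r_k\,b\leq b'\leq b\leq1$ we get $|a_{2k-1}+a_{2k}|\leq1-r_k$, hence
\[
|A-1|\leq\sum_{k=1}^n(1-r_k).
\]
For $n=1$ this sum is less than $1$. For any $n$ it is at most $\mathcal{A}_0^{(n)}$, since $1-r_k\leq r_k^{-1}-1$.
\end{proof}

\begin{proposition}\label{Pglob}
If $A>0$ on $[0,\pi]$, the system is globally defined on $\Sph$.
\end{proposition}

\begin{proof}
View $\Sph$ as the unit sphere, with $x+iy=s\,e^{i\phi}$, $z=c$ and round metric $g_0$. For $k\geq1$ the function $h_k=e_k\sqrt{z^2+\mu_k(1-z^2)}$ is analytic and nowhere zero for $z\in[-1,1]$, and it equals $e_k$ at both ends. Therefore
\begin{equation}\label{three}
A-1,\qquad h_{2k-1}+h_{2k},\qquad 1+h_{2k-1}\,h_{2k}
\end{equation}
are analytic functions of $z$ vanishing at $z=\pm1$. Their quotients by $s^2=1-z^2$ are then smooth functions on $\Sph$.

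It follows that
\[
g=g_0+\frac{A^2-1}{s^2}\,dz^2
\]
is smooth. It is positive definite away from the poles because $A>0$, and at the poles because $dz=0$ there. Hence $H$ is smooth on $T^*\Sph$.

The observables $\Pf$, $s\Pt$ and $J=e^{-i\phi}(\Pt-i\cot\theta\,\Pf)$ are smooth as well. Indeed $\Pf=L_z$ and $J=L_y+iL_x$, where $L_x,L_y,L_z$ are the usual angular momenta, and $s\Pt$ is the momentum of the vector field $-\mathrm{grad}_{g_0}z$. Now $S_+$ is the product of
\[
e^{-i\phi}Z_0=J-\frac{A-1}{A\,s^2}\,(x-iy)\,(s\Pt)
\]
and of the $n$ pairs
\[
Z_{2k-1}Z_{2k}=H-\frac{1+h_{2k-1}h_{2k}}{s^2}\,\Pf^2-i\,\frac{h_{2k-1}+h_{2k}}{A\,s^2}\,(s\Pt)\,\Pf .
\]
Each of these is smooth on $T^*\Sph$, by what we have shown about (\ref{three}).
\end{proof}

\noindent{\bf Remark:} In \cite[Section 3.2]{Va} the regularity of the integrals is inferred from that of $\Pi$ and $\Pf/s$. These two functions are bounded on each energy level, but they are discontinuous over the poles. This is why we grouped the factors in pairs.

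\subsection{The Poisson algebra}
\begin{proposition}\label{Palg}
One has $\{\Pf,S_\pm\}=\mp iS_\pm$ and
\begin{equation}\label{F}
S_+S_-=F(H,\Pf)\equiv\prod_{k=0}^{\nu}(H-m_k\,\Pf^2),\qquad
\{S_+,S_-\}=i\,\frac{\partial F}{\partial\Pf}\,(H,\Pf).
\end{equation}
\end{proposition}

\begin{proof}
The first claim holds because $\{\Pf,\cdot\}=\partial_\phi$. By (\ref{hk}) we have $|Z_k|^2=H-m_k\Pf^2$, which gives $S_+S_-=F$. Since $S_+$ commutes with $H$,
\[
S_+\{S_+,S_-\}=\{S_+,F\}=\frac{\partial F}{\partial\Pf}\,\{S_+,\Pf\}=i\,\frac{\partial F}{\partial\Pf}\,S_+ .
\]
We may cancel $S_+$, which does not vanish on the dense set $\Pi\neq0$.
\end{proof}

Expanding $F$ in powers of $\Pf$ turns (\ref{F}) into (\ref{alg}), and part (c) follows.

\section{Geodesics}
We keep the hypotheses of Proposition \ref{Pglob}. The Zoll property could be quoted from \cite[Corollary 4.16]{Be}, but the product gives it directly.

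\begin{proposition}\label{Pzoll}
Every geodesic of $g$ is a simple closed curve of length $2\pi$.
\end{proposition}

\begin{proof}
Take $H=1$ and $\Pf=L$, so that $|L|\leq s\leq1$ and the element of length is $2\,dt$. Note that $A-1$ is an odd function of $c$. If $|L|=1$ the geodesic is the equator, of length $2\pi$. If $L=0$ it consists of two opposite meridians, of total length $2\int_0^\pi A\,d\theta=2\pi$.

Let $0<|L|<1$, so that the geodesic avoids the poles, and put $W=c+i\,s\,\Pi$. From $H=1$ and (\ref{flow}) we obtain
\[
|W|^2=1-L^2,\qquad \dot W=\frac2A\,(-s\,\Pi+i\,c)=\frac{2i}{A}\,W .
\]
Thus $W=\sqrt{1-L^2}\,e^{i\psi}$ with $2\,dt=A\,d\psi$. The shift $\psi\to\psi+\pi$ changes the sign of $c$, hence that of $A-1$. So $W$ first returns to its initial value after the length $\int_0^{2\pi}A\,d\psi=2\pi$.

At that moment $\theta$ and $\Pi$ have their initial values, and so do all the $Z_k$. The same is then true of
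\[
e^{i\phi}=\frac{Z_0Z_1\cdots Z_\nu}{S_+},
\]
since $S_+$ is constant and $|S_+|^2=\prod_k(1-m_kL^2)>0$. The geodesic is therefore closed, with length $2\pi$.

Finally, for $k\geq1$ the imaginary part of $Z_k$ keeps a fixed sign, while $sZ_0=\sqrt{1-L^2}\,(\sin\psi-iL\cos\psi)$ winds once around the origin. The monotonic angle $\phi$ thus changes by exactly $\pm2\pi$ in one period, and the geodesic is simple.
\end{proof}

Lemma \ref{pos} and Propositions \ref{Pglob} and \ref{Pzoll} give part (b), so Theorem 1 is proved.

\section{Integrals of even degree in the momenta}
Let $\nu=2n-1$, and keep the definition (\ref{def}). By Propositions \ref{Pint} and \ref{Palg} the system is SI and satisfies (\ref{alg}). In (\ref{expand}) the even powers of $\Pi$ now belong to $\cS$ and the odd ones to $\cT$, so the substitution $\Pi^2=H-\Pf^2/s^2$ produces (\ref{even}). The coefficients are given by (\ref{lambda}), with $n$ replaced by $n-1$ in the formula for $\lambda_{2k}$.

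\begin{proposition}
For odd $\nu$ the metric (\ref{metric}) does not extend to a smooth riemannian metric on $\Sph$.
\end{proposition}

\begin{proof}
Suppose that it does. The parallel of colatitude $\theta$ is then a circle centred at the pole $\theta=0$, with radius $\int_0^\theta|A|\,d\theta$ and length $2\pi\sin\theta$. The ratio of length to radius must tend to $2\pi$ as $\theta\to0$, which forces $|A(0)|=1$. But $A(0)=1+e_1+\cdots+e_\nu$ is an even integer.
\end{proof}

Theorem 2 is proved.

\section{Conclusion}
We end with three observations.
\begin{itemize}
\item The computation leading to (\ref{rot}) is valid for an arbitrary function $A(\theta)$. The special form (\ref{metric}) says precisely that the angular velocities of the factors add up to $\dot\phi$.
\item The role of the parity is visible in the product. The factor $e^{-i\phi}Z_0$ deforms an angular momentum of the round sphere, and the other factors become regular at the poles in pairs of opposite signs. The total degree is then odd.
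\item We have not shown that every polynomially SI Zoll metric of revolution arises from such a product. The cubic case is classified in \cite{dmps}, and for higher degrees we refer to \cite[Problem 49]{bkm}.
\end{itemize}

\end{document}
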